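# Arrhenius Law for Majorana Zero Modes in the Aharonov-Bohm Cage Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number-conserving ladder of Tausendpfund, Diehl and Rizzi carries Majorana edge operators whose lifetime is at least thermally activated. At low temperature $T$ their autocorrelation survives for times of order $e^{(1-\epsilon)\Delta/T}$, however long the ladder, and we give $\Delta$ in closed form. The result holds for the full four-flavor Hamiltonian with repulsive interactions and sufficiently narrow bands, in a range of densities, and under all weak local perturbations that respect the symmetries. No decoupling of the charge sector is assumed. At zero temperature the same method proves the pairing of the low-lying levels, the decay of single-particle correlations into the bulk and the doubling of the entanglement spectrum, up to stretched-exponential errors.

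## I. Motivation

Majorana zero modes are candidates for a quantum memory because they store information at the distant ends of a wire [1]. In a gapped wire this information is corrupted by thermal quasiparticles, so its lifetime is expected to grow exponentially as the temperature is lowered.

Analogous modes occur without a superconducting reservoir when two wires exchange particles only in pairs [2–5]. Tausendpfund, Diehl and Rizzi [6] showed that Aharonov-Bohm cages enforce the required parity symmetry exactly, and found a Majorana phase by bosonization and matrix-product-state simulations. Further number-conserving settings have followed [7–9]. Exact ground states are known for fine-tuned Hamiltonians [10–12], and rigorous ground-state results exist for wires coupled to a single collective superconducting mode [13].

Temperature is a particular concern in such ladders, since their charge sector is gapless and therefore always excited. Reference [6] ends by asking whether its coupling to the gapped sector could drastically shorten the life of the edge modes. To our knowledge this has remained open. An activated lifetime was later observed numerically in the gapped Kitaev-Hubbard chain, with number-conserving models left for future work [14]. Prethermal bounds do not diverge as $T\to0$ [15], and exact edge operators of constrained chains rely on the constraint [16]. The recent stability theory of gapless magnets requires a macroscopic energy barrier [17], which a ladder does not have.

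Here we answer the question in the narrow-band regime of the model of Ref. [6]. We prove an Arrhenius lower bound on the lifetime, with an explicit activation energy, on an open set of short-range Hamiltonians. The same argument establishes the parity degeneracy at zero temperature.

Section II introduces the model. Section III identifies its hidden order and states the central estimate, a lower bound on the free energy of a domain wall. Section IV contains the two theorems, and Sec. V discusses their scope. The proofs are in Apps. A–E.

## II. Model Introduction

Each rung $j=1,\dots,L$ of an open ladder has two wire modes $a_j,b_j$ and two cage modes $c_j,d_j$. The Hamiltonian is

$$
\begin{aligned}
H={}&-t\sum_j\big(a_j^\dagger a_{j+1}+b_j^\dagger b_{j+1}+\text{h.c.}\big)+\mu\sum_j(n_j^c+n_j^d)\\
&-J\sum_j\big(a_j^\dagger c_j+c_j^\dagger b_j+b_j^\dagger d_j-d_j^\dagger a_j+\text{h.c.}\big)+H_{\rm int}+H',\\
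H_{\rm int}={}&\sum_j\big[V_1(n_j^cn_{j+1}^c+n_j^dn_{j+1}^d)+V_2(n_j^cn_{j+1}^d+n_j^dn_{j+1}^c)\big].
\end{aligned}\tag{1}
$$

It conserves the particle number $N$ and the parity $P$ of the number of fermions in the modes $a_j$ and $(c_j-d_j)/\sqrt2$.

We measure energies in units of $J>0$ and fix arbitrary $\mu$ and $V_1>V_2>0$. The perturbation $H'=\sum_jh_j$ is any sum of Hermitian terms with

$$
h_j\ \text{supported on rungs } j,\dots,j+R,\qquad [h_j,N]=[h_j,P]=0,\qquad \|h_j\|\le t^3 . \tag{2}
$$

This allows small values of the couplings $U_\alpha,t_\parallel,t_\perp$ of Ref. [6], as well as disorder.

Set $u_j=(b_j+a_j)/\sqrt2$ and $v_j=(b_j-a_j)/\sqrt2$. The cage term becomes $-\sqrt2J\sum_j(u_j^\dagger c_j+v_j^\dagger d_j+\text{h.c.})$. We assign spin $\uparrow$ to $u,c$ and spin $\downarrow$ to $v,d$. Then $P$ is the global spin flip, $V_1$ acts between equal spins, and $V_2$ acts between opposite spins.

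For each spin a rung has two orbitals, separated in energy by $D=\sqrt{\mu^2+8J^2}$. The lower ones are

$$
f_{j\uparrow}=\cos\theta\,u_j+\sin\theta\,c_j,\qquad f_{j\downarrow}=\cos\theta\,v_j+\sin\theta\,d_j,\qquad \cos2\theta=\mu/D,
$$

with $0<\theta<\pi/2$. Their hopping amplitude is $\tau=t\cos^2\theta$. We write the chemical potential as $\zeta=(\mu-D)/2-z\tau$, so that

$$
K\equiv H-\zeta N=H_0+\tau(zN-A)+H',\qquad H_0=DN'+H_{\rm int}. \tag{3}
$$

Here $N'$ counts particles in upper orbitals, and $-\tau A$ is the full wire hopping. Every term of $H_0$ is nonnegative and conserves the rung occupations $n_{j\uparrow},n_{j\downarrow}$. We put $n_j=n_{j\uparrow}+n_{j\downarrow}$.

For small $t$ the particles behave as hard rods: they occupy lower orbitals and avoid adjacent rungs. Rods at positions $x_1<x_2<\dots$ map to free fermions at $y_k=x_k-k+1$. At density $\rho'$ per rung their ground energy per rung, in units of $\tau$, is

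$$
e(\rho')=z\rho'-\frac2\pi(1-\rho')\sin\frac{\pi\rho'}{1-\rho'} .
$$

This function is strictly convex on $[0,1/2]$. It is minimal at a prescribed density $\rho$ if

$$
z=\frac2\pi\big[(\pi+q)\cos q-\sin q\big],\qquad q=\frac{\pi\rho}{1-\rho}. \tag{4}
$$

We fix $z$ by Eq. (4) and require $z>0$. This means $0<\rho<\rho_*\approx0.30$, where $\rho_*$ solves $\tan q=\pi+q$.

Throughout, $C$ and $c$ are positive constants depending only on the fixed parameters. The symbol $o(\cdot)$ refers to $t\to0$, uniformly in $L$, $H'$, positions, states and temperatures $0\le T\le t^3$.

## III. Hidden Order and Domain Walls

Two neighboring rods lower their energy by virtual hops onto adjacent rungs. Since $V_2<V_1$, opposite spins gain more, and the spins of successive particles tend to alternate. This hidden order is familiar from Hubbard and $t$-$J_z$ chains [18–20], and its connection to edge modes is known [16,21,22]. We shall show that a domain wall, meaning two successive equal spins, costs at least $(1-o(1))\Delta$, where

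$$
\boxed{\ \Delta=t^2\left(\frac{D+\mu}{D-\mu}\right)^2\left(\frac1{V_2}-\frac1{V_1}\right)\bar F,\qquad \bar F=\frac{2q-\sin2q}{\pi}\ } \tag{5}
$$

The function $\bar F$ also governs the exchange constant of the strongly repulsive Hubbard chain [18].

Let $N_{<j}=\sum_{i<j}n_i$. We detect the order by

$$
\xi_j=(-1)^{N_{<j}}(n_{j\uparrow}-n_{j\downarrow})\,\mathbf 1[n_j=1],\qquad
m_r(x)=\frac1r\sum_j\Big(1-\frac{|j-x|}{r}\Big)_+\xi_j, \tag{6}
$$

for integers $r\le x\le L+1-r$. If $x_k$ is the rung of the $k$-th particle from the left, we set $\eta_k=\xi_{x_k}$, and $\eta_k=0$ if there is no such particle. Thus $\eta_1$ is the spin of the leftmost particle when that particle is alone on its rung. A wall is a bond with $\eta_k\eta_{k+1}=-1$.

For a density matrix $\omega$ with entropy $S(\omega)$, write $\omega(K)=\operatorname{Tr}\omega K$. Its excess free energy is

$$
\mathcal E(\omega)=\omega(K)-TS(\omega)+T\ln\operatorname{Tr}e^{-K/T}\ \ge0 .
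$$

At $T=0$ this is the energy above the ground energy $E_0$ of $K$. Let $\ell$ be the power of two in $[t^{-3/4},2t^{-3/4})$.

**Proposition.** Let $r\ge\ell$ be a power of two. Every state supported on the subspace $|m_r(x)|\le3\rho/4$ satisfies

$$
\mathcal E(\omega)\ge(1-o(1))\Delta-CT\ln x . \tag{7}
$$

The difficulty is that a long window always contains virtual pairs of walls, and measuring all of them would cost extensive energy. We instead locate one wall by a sequence of weak measurements whose costs are summable (App. C). Removing that wall gains $(1-o(1))\Delta$, because the contact force between rods is nearly the same on every bond (App. B).

Finally, let $\Gamma_L=\operatorname{sgn}m_r(r)$, with $\operatorname{sgn}0=0$. Its mirror image is $\Gamma_R=-(-1)^N\operatorname{sgn}m_r(L+1-r)$. They act on the first and last $2r-1$ rungs, respectively. We define

$$
\gamma_L=\Gamma_L,\qquad\gamma_R=iP\,\Gamma_R . \tag{8}
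$$

These Hermitian operators commute with $N$, anticommute with $P$ and with each other, and square to one unless the average vanishes. As in Ref. [4], they are neutral Majorana operators that move fermions between the dressed wires. The factor $P$ is their Jordan-Wigner string.

## IV. Rigorous Results

Fix $\mu$, $V_1>V_2>0$, $\rho\in(0,\rho_*)$, $R$ and $\epsilon\in(0,1)$. There is a $t_0>0$ such that both theorems below hold for all $0<t\le t_0$ and all $H'$ obeying Eq. (2).

Let $\langle\cdot\rangle_T$ denote the Gibbs state of $K$, and let $\gamma(s)=e^{iHs}\gamma e^{-iHs}$.

**Theorem 1 (positive temperature).** Let $0<T\le t^3$, let $r$ be the smallest power of two with $r\ge T^{-2}$, and let $L\ge4r$. For $\gamma=\gamma_L,\gamma_R$ and all times $s$,

$$
\tfrac12\big\langle\{\gamma(s),\gamma\}\big\rangle_T\ \ge\ 1-(1+|s|)\,e^{-(1-\epsilon)\Delta/T}. \tag{9}
$$

Moreover,

$$
\big\langle(\gamma_L-\eta_1)^2\big\rangle_T\le\epsilon,\qquad
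\Big|\big\langle(a_1^\dagger b_1+b_1^\dagger a_1)\gamma_L\big\rangle_T-\tfrac12\bar F\cos^2\theta\Big|\le\epsilon . \tag{10}
$$

Equation (9) is uniform in $L$, so it applies when the total thermal energy far exceeds $\Delta$. It excludes any decay rate that vanishes only as a power of $T$. Since $P$ is exactly conserved, the qubit generated by $P$ and $\gamma_L$ stays coherent for an activated time.

Equation (10) ties the mode to simple observables. By the Cauchy-Schwarz inequality, the spin $\eta_1$ of the leftmost particle obeys Eq. (9) up to an additional error $2\sqrt\epsilon$. The second relation gives the boundary value of the interwire Majorana wave function discussed in Refs. [6,10].

Next, let $\mathcal P$ be the spectral projector of $K$ onto $[E_0,E_0+(1-\epsilon)\Delta]$, and put $\delta(d)=Ct^{-1}e^{-c\sqrt{td}}$.

**Theorem 2 (zero temperature).** Let $L$ be sufficiently large, depending on $t$, and let $r$ be the largest power of two with $4r\le L$. Let $\Omega$ be any unit vector in the range of $\mathcal P$ with definite $N$ and $P$.

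1. For $\gamma=\gamma_L,\gamma_R$, the norms of $[H,\gamma]\mathcal P$, $(\gamma^2-1)\mathcal P$ and $\big(i\gamma_L\gamma_R+(-1)^NP\big)\mathcal P$ are at most $\delta(L)$.
2. At fixed $N$, the $n$-th levels of the sectors $P=\pm1$ differ by at most $\delta(L)$ whenever the lower one lies in the window of $\mathcal P$.
3. One has $|\langle\Omega|a_1a_j^\dagger|\Omega\rangle|\le\delta(\min\{j,L-j\})$. For $j>L/2$, the expectations of $a_1a_j^\dagger$ in $\Omega$ and in its partner $\gamma_L\Omega$ are opposite up to $\delta(L)$.
4. The ordered eigenvalues of the half-ladder density matrix of $\Omega$ agree between the two parity blocks of each charge, with total absolute error at most $\delta(L)$.

Items 2–4 concern the indicators examined numerically in Ref. [6]. Here they hold for arbitrarily long ladders, and for the low-lying charge excitations as well as the ground states.

## V. Conclusion & Outlook

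In the regime studied here, charge excitations do not spoil the activated protection of the edge modes. This holds for the microscopic model, without an expansion in $J/\mu$ and without attractive interactions. For large positive $\mu$, our condition $V_1>V_2$ is the case $W<0$ of Ref. [6], for which bosonization predicts the topological phase.

The results have the following limits:

- We have not computed $t_0$, and the parameters simulated in Ref. [6] are not covered.
- Equation (9) bounds the lifetime only from below.
- The errors in Theorem 2 are stretched exponentials, although true exponentials are expected.
- We prove the relative sign of the end-to-end correlation, but no lower bound on its magnitude.
- We neither assume nor prove that the charge sector is a Luttinger liquid. If disorder pins the charge, the hidden order may become a local one, and both theorems still hold.

Extending Eq. (7) to wide bands is the natural next problem.

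## Appendix A: Variational Estimates

A *configuration* $\mathbf n$ is a Fock state of the lower and upper orbitals. A state is supported on a set of configurations if it lives on their span, and $\Pr_\omega$ denotes its distribution on configurations. We bound operator norms by the largest absolute row or column sum. For an interval $W$, let $W^+$ be the set of rungs within distance $R+10$ of it. Rungs outside the ladder count as empty.

### 1. Measurements

Let $O_1,\dots,O_n$ satisfy $\sum_\alpha O_\alpha^\dagger O_\alpha=1$. Applied to $\omega$, they give outcomes with probabilities $p_\alpha$ and states $\omega_\alpha$. Recording the outcome is an isometry, and dephasing the record cannot lower the entropy. Hence $S(\omega)\le\ln n+\sum p_\alpha S(\omega_\alpha)$, and

$$
0\le\sum_\alpha p_\alpha\mathcal E(\omega_\alpha)\le\mathcal E(\omega)+\omega\Big(\sum_\alpha O_\alpha^\dagger KO_\alpha-K\Big)+T\ln n . \tag{A1}
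$$

We call the middle term on the right the *cost*. If $O_\alpha=w_\alpha(\mathbf n)$ is real and diagonal, the cost is the expectation of the matrix

$$
-\tfrac12K_{\mathbf{nn}'}\sum_\alpha\big(w_\alpha(\mathbf n)-w_\alpha(\mathbf n')\big)^2 . \tag{A2}
$$

This is the IMS localization formula [23]. Only configurations in the support of $\omega$ contribute, and on average the measurement leaves $\Pr_\omega$ unchanged. Our $w_\alpha$ depend only on the $n_{j\sigma}$, so only $A$ and $H'$ enter Eq. (A2).

### 2. Defects

Let $X_j$ project on configurations in which rung $j$ is occupied and either has an occupied neighbor or contains an upper-orbital particle. Let $Y_j$ project on those in which it holds exactly $f_\uparrow f_\downarrow$ and both neighbors are empty. Both projectors commute with every term of $H_0$. Rung $j$ is a *defect* if $B_j\equiv X_j+Y_j=1$. Configurations without defects are exactly the hard-rod configurations.

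**Lemma 1.** For every state $\omega$ and every set $\Lambda$ of rungs,

$$
\sum_{j\in\Lambda}\omega(X_j)\le C\big(\mathcal E(\omega)+t^2|\Lambda|\big),\qquad
\sum_{j\in\Lambda}\omega(B_j)\le C\big(\mathcal E(\omega)/t+t^2|\Lambda|\big). \tag{A3}
$$

*Proof.* Split $\Lambda$ into boundedly many subsets with spacing larger than $R+4$, and treat each separately. We act simultaneously at all its rungs. Each term of $K$ is fermion-even and is affected by at most one of these operations.

First use the operators $1-X_j$ and $|0\rangle\langle\mathbf n|X_j$, where $\mathbf n$ runs over configurations of the rungs $j-1,j,j+1$ and $|0\rangle$ is their vacuum. The terms of $H_0$ touching these rungs vanish once they are emptied. Beforehand their sum is at least $c$ on the range of $X_j$, because its kernel contains neither upper-orbital particles nor adjacent occupied rungs there. The other affected terms have norm $O(t)$ and change by at most $Ct\,\omega(X_j)^{1/2}$. Equation (A1) gives

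$$
c\sum\omega(X_j)\le\mathcal E(\omega)+Ct\sum\omega(X_j)^{1/2}+Ct^3|\Lambda| ,
$$

which implies the first bound.

Next use $1-Y_j$ and $f_{j\downarrow}f_{j\uparrow}Y_j$. This leaves $H_0$ unchanged and lowers $z\tau N$ by $2z\tau\,\omega(Y_j)$. A hop touching the three rungs maps the range of $Y_j$ into that of $X_j$, and has zero expectation after the deletion. Therefore

$$
2z\tau\sum\omega(Y_j)\le\mathcal E(\omega)+Ct\sum\sqrt{\omega(X_j)\omega(Y_j)}+Ct^3|\Lambda| .
$$

Since $z>0$, the second bound follows. ∎

In particular,

$$
\sum_{j\in W^+}\omega(B_j)\le Ct\qquad\text{if }\mathcal E(\omega)\le\Delta\text{ and }|W|\le2\ell. \tag{A4}
$$

## Appendix B: Energy of a Domain Wall

In this appendix $W$ is an interval with $\ell\le|W|\le2\ell$, and $b=\lceil t^{-2/3}\rceil=o(\ell)$.

Let $Q_k$ project on configurations in which particles $k$ and $k+1$ exist and are not on defects. Let $\Pi_k$ project on those in which they are alone on two adjacent rungs whose outer neighbors are empty. On the range of $\Pi_k$ their orbitals span $\mathbb C^2\otimes\mathbb C^2$. Define

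$$
M_k=\Pi_kAQ_k,\qquad F_k=M_k^\dagger\,|ff\rangle\langle ff|\,M_k .
$$

The *contact* $F_k$ acts only where $Q_k=1$ and $x_{k+1}-x_k=2$. There its diagonal entry is $2$, and its entry for a rigid shift of the pair by one rung is $1$. Let $F_W$ consist of those entries of $\sum_kF_k$ for which the pair stays in $W$ and avoids its end rungs.

### 1. Average density and contact

**Lemma 2.** If $\mathcal E(\omega)\le\Delta$, then

$$
\omega\big(\big|N_W-\rho|W|\big|\big)=o(\ell),\qquad\omega(F_W)=\rho\bar F|W|+o(\ell),
$$

where $N_W$ is the particle number in $W$.

*Proof.* Replace the content of $W$ by a hard-rod ground state with empty end rungs. This operation has $16^{|W|}$ outcomes and makes all terms of $H_0$ touching $W$ vanish. If $A_W$ is the hopping within $W$, Eq. (A1) gives

$$
\omega(zN_W-A_W)\le e(\rho)|W|+C .
$$

By Eq. (A4), conditioning on the absence of defects in $W$ changes $\omega$ by $O(\sqrt t)$ in trace norm. This changes all expectations in question by $o(\ell)$. We may thus consider a hard-rod state on $W$ with energy at most $e(\rho)|W|+o(\ell)$. The sequence of spins is a spectator.

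The sector with $n$ rods is a chain of free fermions $\psi_y$ with ground energy $|W|\,e(n/|W|)+O(1)$. Strict convexity of $e$ proves the first claim.

Sectors with $n/|W|=\rho+o(1)$ thus carry probability $1-o(1)$, and their mean energy above the Fermi sea is $o(\ell)$. For any fixed $\lambda>0$, only $O(\lambda\ell)$ levels lie within $\lambda$ of the Fermi energy. The mean number of particle and hole excitations is therefore at most $C\lambda\ell+o(\ell)/\lambda$, hence $o(\ell)$.

Up to an operator of bounded norm,

$$
F_W=\sum_y\Big[2\psi_y^\dagger\psi_y\psi_{y+1}^\dagger\psi_{y+1}-\big(\psi_{y+2}^\dagger\psi_{y+1}^\dagger\psi_{y+1}\psi_y+\text{h.c.}\big)\Big].
$$

Write $\psi_y=\alpha_y+\beta_y^\dagger$, where $\alpha_y$ and $\beta_y$ annihilate the Fermi sea, and normal order. Each monomial differs from its Fermi-sea value by at most $C\sum_y\langle\alpha_y^\dagger\alpha_y+\beta_y^\dagger\beta_y\rangle^{1/2}$, with the sum over its own sites. By Cauchy-Schwarz the total deviation is $o(\ell)$.

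In the Fermi sea, $\langle\psi_y^\dagger\psi_{y+d}\rangle=\sin(qd)/(\pi d)+o(1)$ for $|d|\le2$ on all but $o(\ell)$ sites. Wick's theorem gives $(q/\pi)\bar F$ per site, which is $\bar F$ per particle. ∎

### 2. Force balance

Let $I$ be an interval of particle indices. We call $\omega$ *anchored in* $(W,I)$ if, on its support, all particles of $I$ lie in $W$ and at most $4b$ other particles do.

**Lemma 3.** Let $\omega$ be anchored in $(W,I)$ with $\mathcal E(\omega)\le\Delta$. Then $\omega(F_k)=\bar F+o(1)$ whenever $k,k+1\in I$. If $W$ and $I$ both start at $1$, then also $2\omega(n_1)=\bar F+o(1)$.

*Proof.* Let $S_i$ move particle $i$ one rung to the right if it is not on a defect before or after the move, and let it vanish otherwise.

Consider first the hard-rod space. Let $\phi_i$ lower $x_{i+1}-x_i-2$ by one, and let $\mathsf p_i$ project on its value zero. For $i=0$ and $i=N$ use $x_1-1$ and $L-x_N$. Then $\phi_i\phi_i^\dagger=1$, $\phi_i^\dagger\phi_i=1-\mathsf p_i$, and

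$$
S_i=\phi_{i-1}^\dagger\phi_i,\qquad A=\sum_i(S_i+S_i^\dagger),\qquad F_i=2\mathsf p_i+\big(\phi_{i-1}^\dagger\mathsf p_i\phi_{i+1}+\text{h.c.}\big).
$$

Up to adjoints, the only nonzero commutators are $[S_i^\dagger,S_i]=\mathsf p_{i-1}-\mathsf p_i$ and $[S_i,S_{i+1}]=\phi_{i-1}^\dagger\mathsf p_i\phi_{i+1}$. With $F_0=2\cdot\mathbf 1[x_1=1]$ they give, for $1\le i<N$,

$$
[A,S_i-S_i^\dagger]=F_{i-1}-F_i . \tag{B1}
$$

On the full Fock space, the difference of the two sides has bounded norm. Its entries vanish unless one of the two configurations has a defect within distance $8$ of $x_i$. Its expectation is thus at most $C$ times the square root of the probability of such a defect. By Eq. (A4) and Cauchy-Schwarz, these errors sum over $i\in I$ to $O(\sqrt{t\ell})$.

Now write $S_i=\sum_j\mathbf 1[N_{<j}=i-1]\,s_j$, where $s_j$ acts on rungs $j-1,\dots,j+2$. For $k<l$ with $k+1,l+1\in I$, set

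$$
G=\sum_{j\in W^+}\mathbf 1[k\le N_{<j}<l]\,(s_j-s_j^\dagger).
$$

On the support of $\omega$ this acts as $\sum_{k<i\le l}(S_i-S_i^\dagger)$. Each summand commutes with $H_0$ and $N$. It also commutes with all other summands and all terms of $K$ beyond a bounded distance. Hence $\|[[K,G],G]\|\le Ct\ell$.

Applying Eq. (A1) to the unitary $e^{\lambda G}$ gives

$$
0\le\Delta+\lambda\,\omega([K,G])+C\lambda^2t\ell\qquad\text{for all real }\lambda .
$$

Thus $|\omega([K,G])|\le Ct\sqrt{t\ell}$. Since $[K,G]=-\tau[A,G]+O(t^3\ell)$, Eq. (B1) yields

$$
\omega(F_k)-\omega(F_l)=O(\sqrt{t\ell})=o(1).
$$

On the support of $\omega$, the sum of $F_l$ over the bonds of $I$ differs from $F_W$ by $O(b)$ in norm. Lemma 2 gives $|I|=\rho|W|+o(\ell)$ and identifies the common value as $\bar F+o(1)$. The case $k=0$ gives the last claim. ∎

### 3. Removing the wall

**Lemma 4.** Let $\omega$ be anchored in $(W,I)$ and supported on $\eta_k\eta_{k+1}=-1$, for some $k,k+1\in I$. Then $\mathcal E(\omega)\ge(1-o(1))\Delta$.

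*Proof.* We may assume $\mathcal E(\omega)\le\Delta$. We compress all operators to the subspace $\eta_k\eta_{k+1}=-1$, where both particles are alone on their rungs and have equal spins. We drop the index $k$ on $M$, $Q$ and $\Pi$.

Let the unitary $U$ flip all spins to the right of $x_k$. Let $K_1$ and $K_2$ be the compressions of $K$ and $U^\dagger KU$. Their hopping terms coincide. The interaction between particles $k$ and $k+1$ has strength $V_i$ in $K_i$, and the rest of $H_0$ is unchanged. Only terms of $H'$ near $x_k$ change, since each $h_j$ commutes with $P$. Therefore

$$
K_2\le K_1+Ct^3 . \tag{B2}
$$

On the range of $\Pi$ the pair contributes to $H_0$ the positive definite $4\times4$ matrix

$$
\mathsf h_i=DN'+V_i|cc\rangle\langle cc| ,
$$

where $|c\rangle$ is the cage orbital of either spin. Put $G_i=\mathsf h_i^{-1}M-M^\dagger\mathsf h_i^{-1}$. Then

$$
[K_i,G_i]=M+M^\dagger-\tau[A,G_i]+O(t^3),
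$$

and both $G_i$ and $[A,G_i]$ have bounded norm. Taylor's formula gives the local Schrieffer-Wolff expansion

$$
\widetilde K_i\equiv e^{-\tau G_i}K_ie^{\tau G_i}=K_i+\tau(M+M^\dagger)+\tau^2\mathcal R_i+O(t^3),
$$

with $\mathcal R_i=\frac12[M+M^\dagger,G_i]-[A,G_i]$. Since $QA\Pi=M^\dagger$, one finds $Q\mathcal R_iQ=-M^\dagger\mathsf h_i^{-1}M$.

From $\mathsf h_i|ff\rangle=V_i\sin^2\theta\,|cc\rangle$ and the resolvent identity,

$$
\mathsf h_2^{-1}-\mathsf h_1^{-1}=\frac1{\sin^4\theta}\Big(\frac1{V_2}-\frac1{V_1}\Big)|ff\rangle\langle ff| .
$$

As $\cot^2\theta=(D+\mu)/(D-\mu)$, this means $\tau^2Q(\mathcal R_2-\mathcal R_1)Q=-\Delta F_k/\bar F$.

Apply $Ue^{\tau G_2}e^{-\tau G_1}$ to $\omega$. The entropy is unchanged. The energy changes by $\omega'(\widetilde K_2-\widetilde K_1)$, where $\omega'=e^{-\tau G_1}\omega e^{\tau G_1}$. We have $\|\omega'-\omega\|_1=O(t)$, and $\omega(1-Q)=O(t)$ by Eq. (A4). Equation (B2) therefore gives

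$$
0\le\mathcal E(\omega)-\Delta\,\omega(F_k)/\bar F+o(t^2),
$$

and Lemma 3 completes the proof. ∎

## Appendix C: Locating a Domain Wall

Call a hop on the bond $(j,j+1)$ *simple* if $n_j+n_{j+1}=1$, and *crowded* otherwise. A simple hop exchanges $\xi_j$ with $\xi_{j+1}$ and preserves every $\eta_k$. For a crowded hop, $B_j+B_{j+1}\ge1$ both before and after it, and $X_j=1$ at least once. Any term of $K$ changes the $\xi_j$ only on the interval on which it acts.

### 1. Short windows

**Lemma 5.** If $\mathcal E(\omega)\le\Delta$, then

$$
\Delta\,\Pr\nolimits_\omega\big(|m_\ell(x)|\le7\rho/8\big)\le\mathcal E(\omega)+o(t^2)+CT\ln x . \tag{C1}
$$

For $x=\ell$ the same bound holds for the event $\eta_1m_\ell(\ell)\le7\rho/8$.

*Proof.* Let $W=\{j:|j-x|<\ell\}$. First measure $n_-=N_{<\min W}$ and $n_+=n_-+N_W$ with the amplitudes

$$
w_\alpha(n)=\cos\big[\tfrac\pi2(n/b-\alpha)\big]\,\mathbf 1\big[|n/b-\alpha|<1\big],\qquad\alpha=0,1,\dots
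$$

Only boundedly many terms of $K$ change $n_\pm$. The cost is thus $O(t/b^2)=o(t^2)$, and there are $O(x^2)$ outcomes. Each resulting state is anchored in $(W,I)$, with

$$
I=\{k:(\alpha_-+1)b<k\le(\alpha_+-1)b\}.
$$

For $x=\ell$ we let $I$ start at $1$ instead.

Next measure all $\eta_k$, $k\in I$, projectively. The perturbation and the entropy term contribute $O(t^3\ell)=o(t^2)$ to Eq. (A1). Simple hops cost nothing. Crowded hops cost on average at most

$$
Ct\sum_{j\in W^+}\big[t^{-1/8}\omega(X_j)+t^{1/8}\omega(B_j)\big]\le Ct^{17/8},
$$

by Cauchy-Schwarz and Eq. (A3). Let $p$ be the probability that the outcome contains a wall. Lemma 4 and Eq. (A1) give $\Delta p\le\mathcal E(\omega)+o(t^2)+CT\ln x$.

If there is no wall in $I$ and no defect in $W$, all measured labels equal one sign $\eta$. Up to $O(b/\ell)$, the quantity $\eta\,m_\ell(x)$ is then the average of $N_{W'}/\ell$ over the intervals $W'\subset W$ of length $\ell$. By Lemma 2 and Eq. (A4), it exceeds $7\rho/8$ outside an event of probability $p+o(1)$. For $x=\ell$ we have $\eta=\eta_1$. ∎

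### 2. Proof of the Proposition

Consider a measurement whose amplitude vector $(w_\alpha)$ is a $C/\lambda$-Lipschitz function of boundedly many averages $m_r(y)$. Only $O(r)$ terms of $K$ matter. A simple hop changes each average by $O(r^{-2})$, and any other term changes it by $O(r^{-1})$. Equations (A2) and (A3) bound the cost by

$$
\frac C{\lambda^2}\Big[\frac t{r^3}+\frac{t^3}r+\frac{\mathcal E(\omega)}{r^2}\Big]. \tag{C2}
$$

Fix a power of two $g\ge16/\rho$. The *children* of $m_{2r}(x)$ are the $2g+1$ averages $m_r(y)$, with $y$ running from $x-r$ to $x+r$ in steps of $r/g$. Equation (6) implies

$$
|m_r(y+1)-m_r(y)|\le\frac2r,\qquad m_{2r}(x)=\tfrac14m_r(x-r)+\tfrac12m_r(x)+\tfrac14m_r(x+r). \tag{C3}
$$

Consecutive children differ by at most $\rho/8$. So if all children exceed some $\vartheta\ge\rho/4$ in modulus, they share a sign. The parent then has the same sign and also exceeds $\vartheta$ in modulus.

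Suppose that a state is supported on $|m_{2r}(x)|\le\vartheta$, and set $\lambda=r^{-1/4}$. For each child, let $\nu_y=1$ if $|m_r(y)|\le\vartheta$ and $\nu_y=0$ if $|m_r(y)|\ge\vartheta+\lambda$, interpolating linearly. On the support some $\nu_y$ equals $1$. Hence $w=\nu/|\nu|$ is $C/\lambda$-Lipschitz there; elsewhere choose any unit vector. The outcome $y$ leaves a state supported on $|m_r(y)|\le\vartheta+\lambda$.

Start with $\vartheta=3\rho/4$ and iterate down to scale $\ell$. The increments $\lambda$ sum to $o(1)$, so the final threshold is below $7\rho/8$. By Eqs. (A1) and (C2), the excess free energies averaged over outcomes obey

$$
\bar{\mathcal E}_r\le(1+Cr^{-3/2})\,\bar{\mathcal E}_{2r}+C\big(tr^{-5/2}+t^3r^{-1/2}+T\big).
$$

There are at most $\log_2x$ steps, so

$$
\bar{\mathcal E}_\ell\le(1+o(1))\mathcal E(\omega)+o(t^2)+CT\ln x .
$$

Every final window has its center below $2x$. By Lemma 5, every final state has excess free energy at least $\Delta-o(t^2)-CT\ln x$. This proves Eq. (7). ∎

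## Appendix D: Lifetime at Positive Temperature

For a given $m=m_r(x)$, let $\mathcal B$ project on $|m|\le\rho/4$. Let $\Phi$ equal $1$ for $|m|\le\rho/4$ and $0$ for $|m|\ge\rho/2$, interpolating linearly.

Following Combes and Thomas [24], set $K_\kappa=e^{\kappa\Phi}Ke^{-\kappa\Phi}$. Its Hermitian part $\operatorname{Re}K_\kappa$ has entries $K_{\mathbf{nn}'}\cosh[\kappa(\Phi(\mathbf n)-\Phi(\mathbf n'))]$. Only $O(r)$ terms of $K$ change $\Phi$. Each has norm $O(t)$ and changes it by $O(1/r)$. For $0\le\kappa\le r$ we obtain

$$
\|K_\kappa-K\|\le Ct\kappa,\qquad\|\operatorname{Re}K_\kappa-K\|\le Ct\kappa^2/r . \tag{D1}
$$

For the same reason, $\Gamma=\operatorname{sgn}m$ satisfies

$$
\dot\Gamma\equiv i[H,\Gamma]=\mathcal B\dot\Gamma\mathcal B,\qquad\|\dot\Gamma\|\le Ctr . \tag{D2}
$$

Now let $0<T\le t^3$. Then $T\ln(1/T)=o(t^2)$, so the logarithm in Eq. (7) is negligible for $x\le CT^{-2}$.

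### 1. Boltzmann suppression

Measure with two amplitudes $\cos\chi$ and $\sin\chi$, where $\chi$ rises linearly from $0$ to $\pi/2$ as $|m|$ goes from $\rho/2$ to $3\rho/4$. The Proposition applies to the first outcome. For every state, every dyadic $r\ge\ell$ and $x\le CT^{-2}$, Eq. (C2) gives

$$
(1-o(1))\Delta\,\Pr\nolimits_\omega\big(|m_r(x)|\le\rho/2\big)\le\Big(1+\frac C{r^2}\Big)\mathcal E(\omega)+C\Big(\frac t{r^3}+\frac{t^3}r+T\Big). \tag{D3}
$$

Take $x=r$, with $r$ as in Theorem 1. Then $\Delta\,\omega(\Phi)\le\mathcal E(\omega)+o(t^2)$ for all $\omega$, the case $\mathcal E(\omega)>\Delta$ being trivial. The Gibbs variational principle yields

$$
\operatorname{Tr}e^{-(K-\Delta\Phi)/T}\le e^{o(t^2)/T}\operatorname{Tr}e^{-K/T}. \tag{D4}
$$

To convert this into a probability, put $\kappa=\Delta/T$. The operator $e^{\lambda\kappa\Phi}e^{-\lambda K/T}$ solves a linear differential equation in $\lambda\in[0,1]$, with generator $\mathcal A_\lambda=\kappa\Phi-K_{\lambda\kappa}/T$. Its final value is the limit of ordered products of $n$ factors $e^{\operatorname{Re}\mathcal A_\lambda/n}e^{i\operatorname{Im}\mathcal A_\lambda/n}$.

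The second exponential in each factor is unitary. Hölder's inequality for Schatten $n$-norms and Eq. (D1) therefore give

$$
\operatorname{Tr}\big(e^{\kappa\Phi}e^{-K/T}\big)\le\sup_\lambda\operatorname{Tr}e^{\operatorname{Re}\mathcal A_\lambda}\le e^{Ct\kappa^2/(rT)}\operatorname{Tr}e^{-(K-\Delta\Phi)/T}.
$$

Here $t\kappa^2/r\le t\Delta^2$, and $e^{\kappa\Phi}\ge e^\kappa\mathcal B$. With Eq. (D4),

$$
p\equiv\langle\mathcal B\rangle_T\le e^{-(1-o(1))\Delta/T}. \tag{D5}
$$

### 2. Autocorrelation

This step is a bottleneck argument in the spirit of Refs. [17,25]. Let $\omega_T$ be the Gibbs state, with weights $p_n$ and $K$-eigenvalues $E_n$. For $\Gamma=\Gamma_L$, the left side of Eq. (9) is

$$
\mathcal C(s)=\sum_{n,n'}\frac{p_n+p_{n'}}2|\Gamma_{nn'}|^2\cos[(E_n-E_{n'})s].
$$

Replacing the arithmetic mean by the geometric mean gives $\widetilde{\mathcal C}(s)=\operatorname{Tr}[\omega_T^{1/2}\Gamma(s)\omega_T^{1/2}\Gamma]$. By Eq. (D2),

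$$
|\widetilde{\mathcal C}'(s)|\le\|\omega_T^{1/2}\mathcal B\dot\Gamma\mathcal B\omega_T^{1/2}\|_1\le p\|\dot\Gamma\| .
$$

The inequality $(\sqrt{p_n}-\sqrt{p_{n'}})^2\le(p_n+p_{n'})(E_n-E_{n'})^2/(4T^2)$ gives

$$
|\mathcal C(s)-\widetilde{\mathcal C}(s)|\le\frac{\langle\dot\Gamma^2\rangle_T}{4T^2}\le\frac{p\|\dot\Gamma\|^2}{4T^2}.
$$

Since $\mathcal C(0)\ge1-p$, we conclude that

$$
\mathcal C(s)\ge1-p\Big(1+\frac{\|\dot\Gamma\|^2}{2T^2}+\|\dot\Gamma\|\,|s|\Big).
$$

The prefactors are bounded by powers of $1/T$, hence by $e^{o(t^2)/T}$. This proves Eq. (9) for $\gamma_L$. Reflection preserves our class of Hamiltonians, and $\gamma_R(s)\gamma_R=\Gamma_R(s)\Gamma_R$, so it also holds for $\gamma_R$.

### 3. Overlap with edge observables

Apply Eq. (D3) to $\omega_T$, for which $\mathcal E=0$. Sum it over the children of $m_{2r'}(2r')$ for $r'=\ell,2\ell,\dots,r/2$. With probability $1-o(1)$, all of them exceed $\rho/2$ in modulus.

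Since $m_{r'}(r')$ is one of these children, Eq. (C3) then gives $\Gamma_L=\operatorname{sgn}m_\ell(\ell)$. By Lemma 5 this sign equals $\eta_1$ with probability $1-o(1)$. This is the first part of Eq. (10).

For the second part, note that $a_1^\dagger b_1+b_1^\dagger a_1=u_1^\dagger u_1-v_1^\dagger v_1$. Its product with $\eta_1$, compressed to $B_1=0$, equals $n_1\cos^2\theta$. Also $\langle B_1\rangle_T=O(t^2)$.

Apply the first measurement of Lemma 5 to $\omega_T$, at $x=\ell$. The mean excess free energy afterwards is $o(t^2)$, so Lemma 3 applies with probability $1-o(1)$. Hence $\langle n_1\rangle_T=\bar F/2+o(1)$, which completes the proof of Theorem 1. ∎

## Appendix E: Low-Energy Spectrum and Entanglement

Set $T=0$, and take any dyadic $r\ge\ell$ and any admissible $x$. Choose $\kappa=c\sqrt{tr}$ with $c$ small. By Eqs. (7) and (D1),

$$
\operatorname{Re}K_\kappa\ge E_0+(1-\epsilon/2)\Delta\qquad\text{on the subspace }|m|\le\rho/2 .
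$$

The operator $Z=(e^{\kappa\Phi}-1)\mathcal P$ maps into this subspace and obeys

$$
K_\kappa Z-ZK=(K-K_\kappa)\mathcal P .
$$

Take the real part of this identity between the left and right singular vectors of the largest singular value of $Z$. It gives $\frac12\epsilon\Delta\|Z\|\le Ct\kappa$. Since $\mathcal BZ=(e^\kappa-1)\mathcal B\mathcal P$,

$$
\|\mathcal B\mathcal P\|\le Ct^{-1}e^{-c\sqrt{tr}} . \tag{E1}
$$

Two centers $x,x'$ at distance $O(r)$ can be joined by boundedly many steps of length at most $r/g$. Applying Eq. (E1) at each step and using Eq. (C3), we get

$$
\big\|\big(1-\operatorname{sgn}m_r(x)\operatorname{sgn}m_r(x')\big)\mathcal P\big\|\le\delta(r). \tag{E2}
$$

We adjust the constants in $\delta$ without further comment. From now on $r$ is as in Theorem 2.

*Item 1.* The first two bounds follow from Eqs. (D2) and (E1). The third follows from Eq. (E2) and $i\gamma_L\gamma_R=P\Gamma_L\Gamma_R$.

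*Item 2.* Let $E$ be the lower of the two levels. Let $\Psi$ be a unit vector in the span of the first $n$ eigenvectors of its sector. Item 1 gives $\|\Gamma_L\Psi\|^2\ge1-\delta(L)$ and

$$
\langle\Gamma_L\Psi|(K-E)\Gamma_L\Psi\rangle=\langle\Gamma_L^2\Psi|(K-E)\Psi\rangle+\langle\Gamma_L\Psi|[K,\Gamma_L]\Psi\rangle\le C\delta(L).
$$

The vectors $\Gamma_L\Psi$ span an $n$-dimensional space of the same charge and opposite parity. The min-max principle proves the claim.

*Item 3.* The operator $O=a_1a_j^\dagger$ reverses $\xi_i$ for $1<i<j$ and preserves it for $i>j$. Let $r'$ be the largest power of two with $2r'\le\min\{j-2,L-j\}$. If there is none with $r'\ge\ell$, the bound is trivial. Otherwise

$$
\Sigma=\operatorname{sgn}m_{r'}(j-r')\,\operatorname{sgn}m_{r'}(j+r')
$$

anticommutes with $O$. Thus $2O=\{O,1-\Sigma\}$, and Eq. (E2) gives the decay.

For $j>L/2$, the operator $O$ anticommutes with $\operatorname{sgn}m_r(r+1)$. On the range of $\mathcal P$ this sign agrees with $\Gamma_L$ up to $\delta(L)$, which proves the sign relation.

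*Item 4.* Let $\varrho$ be the reduced state of $\Omega$ on the rungs $j\le L/2$. It is block diagonal in the charge $n$ and the parity of that half. By Eq. (E2), $\Gamma_L\Omega=\pm\Gamma_R\Omega$ up to $\delta(L)$, and $\Gamma_R$ acts on the other half. Together with item 1 this gives

$$
\|\Gamma_L\varrho\Gamma_L-\varrho\|_1+\|\Gamma_L^2\varrho\Gamma_L^2-\varrho\|_1\le C\delta(L).
$$

The partial isometry $\Gamma_L$ exchanges the blocks $(n,+)$ and $(n,-)$. The operators $\Gamma_L\varrho_{n,+}\Gamma_L$ and $\Gamma_L^2\varrho_{n,+}\Gamma_L^2$ have the same nonzero spectrum, and they approximate $\varrho_{n,-}$ and $\varrho_{n,+}$, respectively. The sum of absolute differences between ordered eigenvalues is bounded by the trace norm of the difference. Summing over $n$ completes the proof of Theorem 2. ∎
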